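\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sO}{\mathscr{O}}
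\newcommand{\sS}{\mathscr{S}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\PrL}{\mathsf{Pr}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}

\title{Cartier duality for gerbes of pseudo-coherent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Cartier duality for gerbes of algebraic and analytic vector bundles to all pseudo-coherent complexes. Among countably generated complexes, we determine the exact range of the duality over a field and, for connective algebraic complexes, over a noetherian ring of finite dimension. As an application we treat every rigid space over an algebraically closed $p$-adic field, with arbitrary singularities: solid quasi-coherent sheaves on its Hodge--Tate stack are equivalent to weight $1$ sheaves on a Simpson gerbe over its cotangent stack.
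\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $C$ be a complete algebraically closed extension of $\Q_p$. Two gerbes govern the $p$-adic Simpson correspondence of a smooth rigid variety $X$ over $C$. The analytic Hodge--Tate stack $X^{\HT}$ of Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze \cite{Prism} lies over $X$, and is banded by the overconvergent neighbourhood $T_X^\dagger(1)$ of zero in the twisted tangent bundle. The Simpson gerbe $\sS_X$ of Bhatt and Zhang (see \cite{Bhatt}) is a $\G_m$-gerbe over the twisted cotangent bundle. Rodr\'iguez Camargo \cite{RC} proved a Cartier duality for vector bundles and their gerbes in analytic stacks, and deduced an equivalence
\begin{equation}\label{eq:intro}
\D(X^{\HT})\cong \D(\sS_X)^{\wt=1}.
\end{equation}

Our first goal is to prove \eqref{eq:intro} for every rigid space. If $X$ is singular, its cotangent bundle has to be replaced by the cotangent complex. This complex is pseudo-coherent, but it is perfect only when $X$ is a local complete intersection \cite{Avramov}. In general its total space is a colimit of Artin $n$-stacks with $n\to\infty$, and we do not know that it belongs to the category of kernels in which the duality of \cite{RC} takes place. We therefore need a Cartier duality for unbounded complexes and their gerbes. Our second goal is to find out for which complexes such a duality holds.

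\subsection{Content of the paper}

We begin with analytic vector bundles. Let $S$ be an analytic stack over $\Q_{p,\square}$ and let $E$ be a complex of $\G_a^{\an}$-modules on $S$, graded homologically. For $?\in\{\an,\dagger\}$ consider the commutative group stacks
\[
\V^?(E)=\tau_{\geq0}(E\otimes\G_a^?),\qquad \W^?(E)=\tau_{\geq0}\iHom(E,\G_a^?[1]).
\]
If $E$ is a vector bundle, these are $E^?$ and $BE^{*,?}$. The exponential defines line bundles on $\V^{\an}(E)\times_S\W^\dagger(E)$ and on $\V^\dagger(E)\times_S\W^{\an}(E)$.

\begin{theorem}[Theorems \ref{thm:complexes} and \ref{thm:gerbes}]\label{thm:introA}
Let $E$ be a pseudo-coherent complex on $S$.
\begin{enumerate}
\item The stacks $\W^\dagger(E)$ and $\W^{\an}(E)$ are $!$-able over $S$, and the Fourier--Mukai transforms
\[
\D(\W^\dagger(E))\to\D(\V^{\an}(E)),\qquad \D(\W^{\an}(E))\to\D(\V^\dagger(E))
\]
are equivalences, and remain so after any base change. They send convolution to tensor product. They give Cartier dualities of Hopf algebras in $\D(S)$-linear categories if $S$ is affinoid, and in the category of kernels of $S$ if $E$ is perfect.
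\item Let $\eta\colon E\to\G_a^\dagger[2]$ be any linear map. Let $\sY^{(n)}_\eta\to S$ be the stack of trivializations of $n\eta$, and let $\sS_\eta\to\V^{\an}(E)$ be the $\G_m$-gerbe defined by $\exp\circ\,\eta$. Then for all $n\in\Z$ there is a $\D(\V^{\an}(E))$-linear equivalence
\[
\D(\sY_\eta^{(n)})\cong\D(\sS_\eta)^{\wt=n}.
\]
\end{enumerate}
The same holds for all the other incarnations of vector bundles treated in \cite{RC}, and for tori.
\end{theorem}

For a vector bundle $E$ this is \cite[Theorem 3.2.37 and Proposition 3.3.3]{RC}, and we use the rank one case as an input. Theorem \ref{thm:introA} covers all coherent sheaves on a rigid space and, by shifting, all higher gerbes. The class $\eta$ need not be locally trivial.

It is natural to ask whether the duality holds for every complex. It does not, and in two situations we can say exactly when it does.

\begin{theorem}[Theorems \ref{thm:field} and \ref{thm:noeth}]\label{thm:introB}
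\leavevmode
\begin{enumerate}
\item Let $E$ be a complex of vector spaces of countable dimension over a complete extension of $\Q_p$. Cartier duality holds between $\V^{\an}(E)$ and $\W^\dagger(E)$ if and only if $\bigoplus_{d\leq0}\pi_dE$ is finite dimensional.
\item Let $A$ be a noetherian ring of finite Krull dimension, and let $E\in\D(A)$ be connective with countably generated homology. Cartier duality holds between $E\otimes\widehat{\G}_a$ and $\tau_{\geq0}\iHom(E,\G_a^\sharp[1])$ if and only if $\dim_{k(\fp)}(\pi_0E\otimes_Ak(\fp))$ is bounded on $\Spec A$.
\end{enumerate}
\end{theorem}

For example, over $\Z$ the duality holds for $\Q$ and for $\bigoplus_\ell\mathbb{F}_\ell$. It fails for $\bigoplus_\ell\mathbb{F}_\ell^{\oplus\ell}$, although it holds for each fibre of this module. Outside the cases of Theorems \ref{thm:field} and \ref{thm:noeth} we do not know a necessary and sufficient condition.

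Now let $X$ be any rigid space over $C$, with cotangent complex $L_X$. We show that the Hodge--Tate class of smooth affinoids has a unique natural extension to a class $\eta_X\colon L_X(-1)\to\G_a^\dagger[2]$. As in \cite[\S3.4]{RC}, this class defines $X^{\HT}$ and a gerbe $\sS_X$ over the cotangent stack $T^*_X(-1)=\V^{\an}(L_X(-1))$. With these definitions, \cite[Theorem 1.2.3]{RC} holds without its smoothness hypothesis.

\begin{theorem}[Theorem \ref{thm:HT}]\label{thm:introC}
Let $X$ be an arbitrary rigid space over $C$.
\begin{enumerate}
\item The category $\D(\sS_X)$ is the product of the invertible $\D(T_X^*(-1))$-modules $\D(\sS_X)^{\wt=n}$, $n\in\Z$, and this decomposition is multiplicative.
\item The map $X^{\HT}\to X$ is a torsor under $\W^\dagger(L_X(-1))$, and there is a natural $\D(T_X^*(-1))$-linear equivalence $\D(X^{\HT})\cong\D(\sS_X)^{\wt=1}$.
\end{enumerate}
\end{theorem}

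Let us comment on earlier work. Fourier--Mukai duality for commutative group stacks goes back to Laumon \cite{Laumon}, and the exchange of torsors and gerbes is explained by Arinkin \cite{Arinkin}. Arinkin and Mundinger \cite{AM} treat two-term complexes of affine groups and their duals. For classifying stacks of groups of infinite type they obtain an equivalence on coconnective objects. Stefanich \cite[Appendix A]{Stefanich} relates the dualizability of sheaves on such stacks to bounded cohomological amplitude, a phenomenon close to Theorem \ref{thm:introB}. The Cartier duality of Scholze and Stefanich for Gestalten \cite{Gestalten} applies to very general spectrum objects, but its duals need not be analytic stacks. For formal schemes, the description of the Hodge--Tate stack by the cotangent complex is due to Bhatt and Lurie \cite{BL} (see also \cite[\S3.4]{Kipp}), and Cartier duality is applied to it in the smooth case in \cite{AHLB}.

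\subsection{Overview}

Section \ref{s:prelim} contains the preliminaries. Its main point is that a duality can be formulated when only one of the two group stacks is $!$-able, and that it then passes to suitable colimits.

In Sections \ref{ss:complexes} and \ref{ss:gerbes} we prove Theorem \ref{thm:introA} by attaching cells. A new cell replaces $\V$ by a quotient and $\W$ by a fibre, and the two operations match if a categorical K\"unneth formula holds. Such a formula cannot be expected for higher classifying stacks, cf.\ \cite{Gaitsgory}. We therefore treat the cells of non-positive degree first, by exchanging the two sides. Section \ref{ss:range} proves Theorem \ref{thm:introB}, and Section \ref{ss:HT} proves Theorem \ref{thm:introC}.

\subsection{Conventions}

Categories are $\infty$-categories, operations are derived, and $1$ denotes a tensor unit. We use the analytic stacks of Clausen and Scholze, with their six functor formalism $\D$, as presented in \cite[\S6.3]{Solid}. As in \cite[\S2.2]{RC}, we fix a sufficiently large small category of affinoids which is stable under countable limits. This is why we only consider countably generated complexes.

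\section{Preliminaries}\label{s:prelim}

\subsection{Analytic stacks}

For an affinoid $S$, let $\PrL_S$ be the category of presentable $\D(S)$-linear categories, and let $\Fun_S$ denote linear colimit preserving functors. A map $Y\to X$ is \emph{K\"unneth} if $\D(Y)\otimes_{\D(X)}\D(T)\to\D(Y\times_XT)$ is an equivalence for all $T\to X$. K\"unneth maps are stable under composition. A \emph{$!$-cover} is a $!$-able epimorphism satisfying universal $!$-descent. We use the following facts from \cite[\S6.3]{Solid}, \cite[\S\S3.4, 4.5, 4.7]{HM} and \cite[\S\S2.1, 2.2]{RC}.

\begin{enumerate}
\item[(A)] Analytic stacks form an $\infty$-topos generated by the affinoids, and $\D$ sends colimits to limits. The word ``locally'' refers to epimorphisms in this topos. An epimorphism to an affinoid $S$ splits over some affinoid $!$-cover $S'\to S$, and the base change $\PrL_S\to\PrL_{S'}$ is conservative.
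\item[(B)] The $!$-able maps are stable under composition, base change and diagonals. Being $!$-able is local on the target and can be checked on a $!$-cover of the source. Being suave is local on the target and can be checked on a suave cover of the source. Suave epimorphisms are $!$-covers, and so are prim epimorphisms $f$ with $f_*1$ descendable.
\item[(C)] Open immersions are K\"unneth. If $S$ is affinoid, every $!$-able map $\pi\colon Q\to S$ is K\"unneth, and $\D(Q)$ is self-dual in $\PrL_S$ via $\pi_!(-\otimes-)$. Moreover, $\pi$ is suave if and only if $\pi_!$ has a right adjoint in $\PrL_S$. In that case $\pi^*$ has the linear left adjoint $\pi_\sharp=\pi_!(-\otimes\pi^!1)$.
\end{enumerate}

\begin{definition}
A map $f\colon Y\to X$ is \emph{affine} if its pullback to every affinoid is affinoid with the induced analytic ring structure. It is \emph{locally affine} if it becomes affine after base change along an epimorphism.
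\end{definition}

By the definition of the topology, an affine map $f$ with $f_*1$ descendable is an epimorphism.

\begin{lemma}\label{lem:affine}
\leavevmode
\begin{enumerate}
\item A locally affine map $f\colon Y\to X$ is $!$-able, prim and K\"unneth, and $\D(Y)=\Mod_{f_*1}(\D(X))$. If $X$ is affinoid and $f_*1$ is connective, then $f$ is affine.
\item Let $Y$ be the limit of a tower $\cdots\to Y_1\to Y_0$. Suppose that all the maps $Y_k\to Y_0$ become affine over a single epimorphism $U\to Y_0$. Then $Y\to Y_0$ is locally affine and $\varinjlim_k\D(Y_k)=\D(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $X$ as a colimit of affinoids over which $f$ is affine. Over each of them $f$ is $!$-able and prim, and $\D(Y)$ is the category of $f_*1$-modules, compatibly with base change. These properties descend to $X$. The K\"unneth property follows from \cite[Theorem 4.8.4.6]{HA}.

For the last claim, choose an affinoid $!$-cover $X'\to X$ over which $f$ is affine. Then $f_*1$ is the totalization of the animated algebras of $Y\times_XX'^{\bullet}$, where $X'^\bullet$ is the \v{C}ech nerve. If it is connective, it is also their limit as an animated algebra. We get a map $Y\to\AnSpec(f_*1)$, which is an isomorphism over $X'$ and hence over $X$.

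(2) Over an affinoid mapping to $U$, the stack $Y$ is the spectrum of the colimit of the algebras of the $Y_k$. So $Y\to Y_0$ is locally affine, and its algebra is the colimit of those of the $Y_k$. The formation of module categories commutes with filtered colimits of algebras.
\end{proof}

\subsection{Cartier duality and colimits}

Let $S$ be an analytic stack. For a sheaf $\cP$ of complexes of abelian groups on analytic stacks over $S$, we write $\Omega^\infty\cP$ for the group stack underlying $\tau_{\geq0}\cP$. The functor $\Omega^\infty$ preserves limits, filtered colimits, and geometric realizations of connective objects.

\begin{definition}
A \emph{pairing} $\Pi=(\cP,\cQ)$ over $S$ consists of two such sheaves and a map $\cP\to\iHom_\Z(\cQ,\G_m[1])$. Morphisms of pairings are covariant in $\cP$ and contravariant in $\cQ$. We put $P=\Omega^\infty\cP$ and $Q=\Omega^\infty\cQ$, and we let $\cL$ be the line bundle classified by $P\times_SQ\to B\G_m$.

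If $Q$ is $!$-able over $S$, then for every $T\to S$ we have the Fourier--Mukai transform
\[
\Psi_T\colon\D(Q\times_ST)\to\D(P\times_ST),\qquad F\mapsto \mathrm{pr}_{P,!}(\cL\otimes\mathrm{pr}_Q^*F).
\]
We say that $\Pi$ is a \emph{duality}, or that Cartier duality holds for $\Pi$, if $Q$ is $!$-able and every $\Psi_T$ is an equivalence.
\end{definition}

Pairings form a stable category. The colimit of a diagram $(\cP_i,\cQ_i)$ is $(\varinjlim\cP_i,\varprojlim\cQ_i)$.

Suppose that $S$ is affinoid and $Q$ is $!$-able. By (C) we may view $\cL$ as an object of $\D(P)\otimes_{\D(S)}\D(Q)$, and $\Psi_T$ is identified with
\begin{equation}\label{eq:Psi}
\Fun_S(\D(Q),\D(T))\to\D(P\times_ST),\qquad\lambda\mapsto(\mathrm{id}\otimes\lambda)(\cL).
\end{equation}
This formula involves only the functor $\D$ with its $*$-pullbacks, so it is natural in $\Pi$.

\begin{lemma}\label{lem:formal}
\leavevmode
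\begin{enumerate}
\item Being a duality is stable under base change and finite direct sums, and is local on $S$.
\item If $P$ and $Q$ are both $!$-able, then $\Pi$ is a duality if and only if $\cL$ is invertible in the category of kernels of $S$. In particular, the condition is then symmetric in $\cP$ and $\cQ$.
\item If $Q$ is $!$-able, then $\Psi_S$ is symmetric monoidal from convolution to tensor product, naturally in $\Pi$.
\item If $\Pi$ is a duality and $S$ is affinoid, then $P\to S$ is K\"unneth, and $\D(P)$ and $\D(Q)$ are Cartier dual Hopf algebras in $\PrL_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The transform commutes with base change, so locality follows from (A) and (B). The transform of a direct sum is the composite of base changes of the transforms of the summands.

(2) For $!$-able $T$, the functor $\Psi_T$ is composition with $\cL$ in the category of kernels. One direction is therefore the Yoneda lemma. For the other, invertible kernels remain invertible after any base change. Transposition of kernels preserves invertibility.

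(3) Over the base $P$, the tautological point of $P$ gives a pairing $\Z\otimes Q_P\to B\G_m$ of $!$-able groups. By \cite[Proposition 2.4.4 and Remark 2.4.5]{RC}, its transform $\D(Q_P)\to\D(\Z_P)$ is symmetric monoidal. Precompose it with the pullback from $\D(Q)$ and restrict to $1\in\Z$. The result is $\Psi_S$, and the construction is natural.

(4) The functor $\Psi_T$ is the composite of $\Psi_S\otimes\D(T)$ with the K\"unneth map of $P$. Hence $P$ is K\"unneth, and $\D(P)$ is a Hopf algebra. By \eqref{eq:Psi}, $\cL$ is the unit of a duality in $\PrL_S$. Now apply Lurie's theorem in the form \cite[Theorem 2.3.2 (4)]{RC}.
\end{proof}

Thus, when both stacks are $!$-able, a duality is a $1$-categorical Cartier duality in the sense of \cite[Definition 2.4.7]{RC}.

\begin{proposition}\label{prop:colim}
Let $S$ be affinoid, and let $(\Pi_i)$ be a diagram of dualities with compatible maps to a pairing $\Pi$. Suppose that $P=\varinjlim P_i$ and that $Q$ is $!$-able. Put $\cC=\varinjlim\D(Q_i)$ in $\PrL_S$. Then $\Psi_T$ is identified with the restriction functor
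\[
\Fun_S(\D(Q),\D(T))\to\Fun_S(\cC,\D(T)).
\]
In particular, $\Pi$ is a duality if $\cC\to\D(Q)$ is an equivalence.
\end{proposition}

\begin{proof}
Colimits of stacks are universal. By the naturality of \eqref{eq:Psi} we get
\[
\D(P\times_ST)=\varprojlim\D(P_i\times_ST)=\varprojlim\Fun_S(\D(Q_i),\D(T))=\Fun_S(\cC,\D(T)),
\]
compatibly with the maps from $\Fun_S(\D(Q),\D(T))$.
\end{proof}

\begin{corollary}\label{cor:cofibre}
Let $S$ be affinoid, and let $\Pi'\to\Pi\to\Pi''$ be a cofibre sequence of pairings. Suppose that $\Pi'$ and $\Pi$ are dualities, that $\cP'$ is connective, and that the zero section $S\to Q'$ is K\"unneth. Then $\Pi''$ is a duality.
\end{corollary}

\begin{proof}
The pairing $\Pi''$ is the realization of the bar construction $\Pi\oplus\Pi'^{\oplus\bullet}$, whose terms are dualities. As $\cP'$ is connective, $\tau_{\geq0}\cP''$ is the cofibre of $\cP'\to\tau_{\geq0}\cP$. Hence $P''$ is the realization of $P\times_SP'^{\bullet}$.

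On the other side, $Q''=Q\times_{Q'}S$ is $!$-able by (B). By (C) and the K\"unneth hypothesis,
\[
\varinjlim_{\Delta^{\mathrm{op}}}\D(Q\times_SQ'^{\bullet})=\D(Q)\otimes_{\D(Q')}\D(S)=\D(Q'').
\]
We conclude by Proposition \ref{prop:colim}.
\end{proof}

\subsection{The rank one dualities}

The following definition collects what we need from \cite{RC}.

\begin{definition}\label{def:datum}
A \emph{Cartier datum} over an affinoid $S_0$ consists of a ring stack $\cR$, two connective $\cR$-modules $G$ and $H$, and a $\Z$-linear map $G\otimes_\cR H\to\G_m$, subject to the following conditions.
\begin{enumerate}
\item[(a)] $G$ is suave over $S_0$, and has a $G$-equivariant open immersion into a $G$-stack $\overline G$ which is affine over $S_0$.
\item[(b)] $H$ is affine over $S_0$, and $S_0\to BH$ is descendable.
\item[(c)] The pairings $(G,H[1])$ and $(H,G[1])$ are dualities.
\end{enumerate}
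\end{definition}

\begin{example}\label{ex:data}
The following are Cartier data. The last column gives the proposition of \cite{RC} which proves (c). Conditions (a) and (b) are checked there along the way.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{base ring}&\cR&G&H&\\ \hline
\Z^{\cond}&\G_a&\widehat{\G}_a&\G_a^\sharp&3.2.6\\
\Z_\square&\G_{a,\square}&\G_{a,\square}&\widehat{\G}^\sharp_{a,\square}&3.2.11\\
\Z((\pi))&\mathbb{D}^{\leq1}&\mathbb{D}^{<1/r}&\mathbb{D}^{\sharp,\leq r}&3.2.21\\
\Z((\pi))&\G_a^{\an}&\G_a^{\an}&\G_a^{\sharp,\dagger}&3.2.27\\
\Q_{p,\square}&\Z_p^{\mathrm{la}}&1+\mathbb{D}^{<1}&\Z_p^{\mathrm{la}}&3.2.32\\
\Z^{\cond}&\Z&\Z&\G_m&3.1.3
\end{array}
\]
Over $\Q_{p,\square}$ the fourth row becomes $(\G_a^{\an},\G_a^{\an},\G_a^\dagger)$ by \cite[Remark 3.2.28]{RC}.
\end{example}

From now on we fix a Cartier datum and work over $S_0$. We let $(M,N)$ be either $(G,H)$ or $(H,G)$.

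\begin{lemma}\label{lem:rankone}
Let $S$ be affinoid.
\begin{enumerate}
\item For $j\geq0$, the zero section $S\to\Omega^jM$ is affine.
\item The map $S\to BM$ is K\"unneth.
\item For $d\geq1$, the stack $B^dM$ is suave over $S$, and $S\to B^dM$ is a $!$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A section of an affine map to $S$ is affine. This applies to $H$ and to $\overline G$, and $S\to G$ is the base change of $S\to\overline G$ along a monomorphism. It follows that $\Omega M$ is affine over $S$, and we continue by induction.

(2) The map $S\to BH$ is locally affine. The map $S\to BG$ is the composite of the open immersion $G/G\to\overline G/G$ and the locally affine map $\overline G/G\to BG$.

(3) If $B^{d-1}M$ is suave, then $S\to B^dM$ is a suave epimorphism. By (B) it is a $!$-cover and $B^dM$ is suave. This settles the case $M=G$, and reduces the case $M=H$ to $d=1$.

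The map $S\to BH$ is a $!$-cover by (b). Let $\pi\colon BH\to S$ be the projection and $e\colon S\to G$ the zero section. Then $\pi_!=e^*\Psi_S$, where $\Psi_S\colon\D(BH)\to\D(G)$ is an equivalence. Since $e$ is affine, $e^*$ has a right adjoint in $\PrL_S$. So does $\pi_!$, and $\pi$ is suave by (C).
\end{proof}

\section{Complexes and their gerbes}

\subsection{Cartier duality for complexes}\label{ss:complexes}

For a sheaf of $\cR$-modules $E$ on $S$, evaluation defines a pairing
\[
\Pi(E)=\Pi_{M,N}(E)=\big(E\otimes_\cR M,\ \iHom_\cR(E,N[1])\big).
\]
We denote its two stacks by $\V(E)$ and $\W(E)$. The functor $\Pi$ preserves colimits.

\begin{definition}
Let $A$ be an animated ring. A \emph{cell module} is an object $K\in\D(A)$ with an exhaustive filtration $K_{\leq d}$, zero for $d\ll0$, whose $d$-th graded piece is a sum of at most countably many copies of $A[d]$. These copies are the \emph{cells of degree $d$}.

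A \emph{complex} on $S$ is an $\cR$-module which is locally of the form $K\otimes_A\cR$, for a ring map $A\to\cR(S)$ and a cell module $K$. It is called \emph{finite in degrees $\leq m$} if $K$ can be chosen with finitely many cells of degree $\leq m$. It is \emph{pseudo-coherent} if $K$ can be chosen with finitely many cells in each degree, and \emph{perfect} if $K$ can be chosen with finitely many cells.
\end{definition}

Suppose that $E=K\otimes_A\cR$, where $K$ has finitely many cells of degree $\leq0$. Each cell is attached along a finite subcomplex. We can therefore write $K$ as the colimit of a finite or infinite sequence of finite subcomplexes $K_k$, with $K_0=K_{\leq0}$ and one new cell at each step. This gives
\begin{equation}\label{eq:cells}
E=\varinjlim_kE_k,\qquad \cR[d_k-1]\to E_k\to E_{k+1},\qquad d_k\geq1,
\end{equation}
where the middle diagram is a cofibre sequence.

\begin{proposition}\label{prop:attach}
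Let $S$ be affinoid, and let $\Pi_0\to\Pi_1\to\cdots$ be a sequence of pairings with $\Pi_0$ a duality. Suppose that each $\Pi_{k+1}$ is the cofibre of a map $\Pi(\cR[d_k-1])\to\Pi_k$ with $d_k\geq1$. Then every $\Pi_k$ is a duality. If $d_k\geq2$ for all but finitely many $k$, then $\varinjlim\Pi_k$ is a duality.
\end{proposition}

\begin{proof}
For $d\geq0$ we have $\Pi(\cR[d])=(M[d],N[1-d])$. Its first component is connective. Its second stack is $BN$ if $d=0$, and $\Omega^{d-1}N$ otherwise. By Lemma \ref{lem:rankone}, the zero section of this stack is K\"unneth. Apply Corollary \ref{cor:cofibre} to
\[
\Pi(\cR[d])\to0\to\Pi(\cR[d+1]).
\]
Starting from (c), we find that $\Pi(\cR[d])$ is a duality for all $d\geq0$. The same corollary then shows inductively that every $\Pi_k$ is a duality.

If $d_k\geq2$, the map $Q_{k+1}\to Q_k$ is a base change of $S\to\Omega^{d_k-2}N$, so it is affine. By Lemma \ref{lem:affine} (2), the stack $Q=\varprojlim Q_k$ is $!$-able and $\D(Q)=\varinjlim\D(Q_k)$. The first stack of $\varinjlim\Pi_k$ is $\varinjlim P_k$, so Proposition \ref{prop:colim} applies.
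\end{proof}

\begin{theorem}\label{thm:complexes}
Let $E$ be a complex on an analytic stack $S$. Suppose that $E$ is finite in degrees $\leq1$, or that $N=H$ and $E$ is finite in degrees $\leq0$. Then $\Pi(E)$ is a duality. If $E$ is perfect, then $\V(E)$ is also $!$-able.
\end{theorem}

\begin{proof}
The statement is local, so we may assume that $S$ is affinoid and that we have a presentation \eqref{eq:cells}. We will use the following observation for both choices of $(M,N)$.
\begin{enumerate}
\item[$(*)$] If $E'\to E''$ has cofibre $\cR[d]$ with $d\geq1$, and $\V(E')$ is $!$-able, then $\V(E'')$ is $!$-able.
\end{enumerate}
Indeed, $\V(E')\to\V(E'')$ is a base change of $S\to B^dM$, which is a $!$-cover by Lemma \ref{lem:rankone} (3).

\emph{Step 1: the cells of degree $\leq0$.} The complex $F=E_0^\vee[1]$ is obtained from $0$ by attaching finitely many cells of degree $\geq1$. By Proposition \ref{prop:attach}, with $M$ and $N$ exchanged, the pairing
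\[
\Pi_{N,M}(F)=\big(E_0^\vee[1]\otimes_\cR N,\ E_0\otimes_\cR M\big)
\]
is a duality. In particular its second stack is $!$-able, and its first stack is $!$-able by $(*)$. Up to a sign, its transpose is $\Pi_{M,N}(E_0)$. By Lemma \ref{lem:formal} (2), $\Pi(E_0)$ is a duality, and $\V(E_0)$ is $!$-able.

\emph{Step 2: the remaining cells.} By Proposition \ref{prop:attach}, every $\Pi(E_k)$ is a duality, and so is $\Pi(E)$ when there are only finitely many cells of degree $1$. By $(*)$, every $\V(E_k)$ is $!$-able. This proves the claim about perfect complexes.

\emph{Step 3: infinitely many cells of degree $1$, with $N=H$.} The sheaf $\iHom_\cR(E_0,H[1])$ is $1$-connective, so the zero section $S\to\W(E_0)$ is an epimorphism. The pullback of $\W(E_k)$ along it is $\W(E_k/E_0)$.

We claim that $\W(E_k/E_0)$ is affine over $S$, by induction on $k$. If $d_k=1$, the attaching map $A\to K_k/K_0$ is null because its target is $1$-connective. Then $\W(E_{k+1}/E_0)=\W(E_k/E_0)\times_SH$. If $d_k\geq2$, the transition map is a base change of the affine map $S\to\Omega^{d_k-2}H$. This proves the claim.

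By Lemma \ref{lem:affine} (2), $\W(E)$ is $!$-able and $\D(\W(E))=\varinjlim\D(\W(E_k))$. We conclude by Proposition \ref{prop:colim}.
\end{proof}

Together with Lemma \ref{lem:formal}, this proves Theorem \ref{thm:introA} (1).

\subsection{Cartier duality for gerbes}\label{ss:gerbes}

Let $\Theta=(\G_m[1],\Z)$ be the tautological pairing. It is a duality by \cite[Proposition 3.1.3]{RC}. Since its structure map is an isomorphism, a morphism $(\cP,\cQ)\to\Theta[1]$ is the same as a map $\Z[-1]\to\cQ$.

\begin{construction}\label{con:gerbe}
An $\cR$-linear map $\eta\colon E\to N[2]$ is a map $\Z[-1]\to\iHom_\cR(E,N[1])$. It thus defines a morphism $\Pi(E)\to\Theta[1]$, functorially in $(E,\eta)$. Let $\Pi(E,\eta)$ be the fibre, so that we have a cofibre sequence
\begin{equation}\label{eq:ext}
\Theta\to\Pi(E,\eta)\to\Pi(E).
\end{equation}
The first stack $\sS_\eta$ of $\Pi(E,\eta)$ is the $\G_m$-gerbe over $\V(E)$ classified by
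\[
E\otimes_\cR M\xrightarrow{\eta}N\otimes_\cR M[2]\to\G_m[2].
\]
The second stack is $\sY_\eta=\bigsqcup_{n\in\Z}\sY_\eta^{(n)}$, where $\sY_\eta^{(n)}$ is the stack of trivializations of $n\eta$.\footnote{The sign convention for rotating a triangle affects this identification only by the inversion of $\W(E)$.} The group $\W(E)=\sY_\eta^{(0)}$ acts on each $\sY_\eta^{(n)}$. If $\eta$ is locally trivial, these are torsors.
\end{construction}

By descent from $B\G_m$, the category $\D(\sS_\eta)$ is the product of its weight spaces $\D(\sS_\eta)^{\wt=n}$, and pullback identifies $\D(\V(E))$ with the weight $0$ part.

\begin{theorem}\label{thm:gerbes}
Let $E$ be a complex on $S$ which is finite in degrees $\leq1$, and let $\eta\colon E\to N[2]$ be any linear map. Then $\Pi(E,\eta)$ is a duality, and the following hold.
\begin{enumerate}
\item The transform restricts to $\D(\V(E))$-linear equivalences $\D(\sY_\eta^{(n)})\cong\D(\sS_\eta)^{\wt=n}$. Here $\D(\V(E))\cong\D(\W(E))$ acts on the left hand side by convolution.
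\item Suppose that $\eta$ is locally trivial, and that $S$ is an affinoid or a rigid space. Then for all $m,n\in\Z$ the tensor product induces an equivalence
\[
\D(\sS_\eta)^{\wt=m}\otimes_{\D(\V(E))}\D(\sS_\eta)^{\wt=n}\cong\D(\sS_\eta)^{\wt=m+n}.
\]
In particular, the weight spaces are invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove that $\Pi(E,\eta)$ is a duality, we may assume that $S$ is affinoid and that we have a presentation \eqref{eq:cells}. The sheaf $\iHom_\cR(E_0,N[2])$ is $2$-connective. After localizing further, we may therefore assume that $\eta|_{E_0}$ is trivial. Then $\Pi(E_0,\eta)=\Theta\oplus\Pi(E_0)$ is a duality by Theorem \ref{thm:complexes}.

By \eqref{eq:ext}, the map $\Pi(E_k,\eta)\to\Pi(E_{k+1},\eta)$ has cofibre $\Pi(\cR[d_k])$. Its target is thus the cofibre of a map $\Pi(\cR[d_k-1])\to\Pi(E_k,\eta)$. By Proposition \ref{prop:attach}, $\Pi(E,\eta)=\varinjlim\Pi(E_k,\eta)$ is a duality.

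(1) The first map in \eqref{eq:ext} and bilinearity show that $\cL$ has weight $n$ on $\sS_\eta\times_S\sY_\eta^{(n)}$. So the equivalence
\[
\Psi_S\colon\prod_n\D(\sY_\eta^{(n)})\to\prod_n\D(\sS_\eta)^{\wt=n}
\]
respects the factors, and is an equivalence on each of them. Linearity follows from Lemma \ref{lem:formal} (3), applied to the second map in \eqref{eq:ext}.

(2) Let $S$ be affinoid, and let $S'\to S$ be an affinoid $!$-cover over which $\eta$ is trivial. By (1) and (C), the formation of the weight spaces commutes with $-\otimes_{\D(S)}\D(S')$. Over $S'$ the gerbe is split, so the assertion is clear there. It descends to $S$ by (A).

Let $S$ be a rigid space. Base change to the members of an affinoid open cover is jointly conservative on $\D(S)$-linear categories, as in the proof of \cite[Proposition 2.2.3]{RC}. It is compatible with the weight spaces because open immersions are K\"unneth. This reduces us to the affinoid case.
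\end{proof}

\subsection{The range of the duality}\label{ss:range}

In this section $(M,N)=(G,H)$. The obstruction to duality is that classes of positive cohomological degree vanish on every affinoid.

\begin{theorem}\label{thm:field}
Take one of the first five data of Example \ref{ex:data}, and let $S$ be a non-empty affinoid. Let $E=\bigoplus_{i\geq1}\cR[n_i]$. Then $\Pi(E)$ is a duality if and only if $n_i\leq0$ for only finitely many $i$.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:complexes}. Suppose that $n_i\leq0$ for infinitely many $i$, and put $W_i=\W(\cR[n_i])$.

We first construct, for each $i$, a functor $\lambda_i\in\Fun_S(\D(W_i),\D(S))$, a map $x_i\colon1\to1[a_i]$ in $\D(W_i)$ and a map $v_i\colon1\to\lambda_i(1)$, such that $\lambda_i(x_i)\circ v_i$ is split injective.

If $n_i>0$, let $\lambda_i$ be the pullback along the zero section, put $a_i=0$, and let $x_i$ and $v_i$ be the identities.

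If $n_i\leq0$, put $a_i=1-n_i>0$. Then $\pi\colon W_i=B^{a_i}H\to S$ is suave by Lemma \ref{lem:rankone}. By Theorem \ref{thm:complexes}, the transform $\Psi_S\colon\D(W_i)\to\D(\Omega^{a_i-1}G)$ is an equivalence, and $\pi_!=e^*\Psi_S$ for the affine zero section $e$ of $\Omega^{a_i-1}G$. Therefore
\[
\pi_\sharp1=\pi_!\pi^!1=e^*e_*1=\sO(\Omega^{a_i}G).
\]
In our five data $G$ is an open subgroup of $\G_a$ or $\G_m$. So the last term is the free animated algebra on $1[a_i]$, which has $1[a_i]$ as a direct summand. Put $\lambda_i=\pi_\sharp[-a_i]$. Let $v_i$ be the shifted inclusion of the summand, and let $x_i$ be adjoint to the projection $\pi_\sharp1\to1[a_i]$. Then the counit $\pi_\sharp1\to1$ is a retraction of $\lambda_i(x_i)\circ v_i$.

Now put $\cC=\varinjlim_k\bigotimes_{i\leq k}\D(W_i)$, with tensor products over $\D(S)$. The functors
\[
(\lambda_1\boxtimes\cdots\boxtimes\lambda_k)\otimes\bigotimes_{i>k}\lambda_i(1)
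\]
are compatible as $k$ varies, where the infinite tensor product is the colimit along the maps $v_i$. They define $\lambda\in\Fun_S(\cC,\D(S))$. Consider the object
\[
F=\varinjlim\big(1\xrightarrow{x_1}1[a_1]\xrightarrow{x_2}1[a_1+a_2]\to\cdots\big)\in\cC.
\]
The map $1\to\lambda(F)$ induced by the $v_i$ is the colimit over $k$ of the maps $\bigotimes_{i\leq k}\lambda_i(x_i)v_i$. These are split injective. Since $1\in\D(S)$ is compact and non-zero, we get $\lambda(F)\neq0$.

On the other hand, let $T\to\W(E)$ be any affinoid. Its ring is connective, so $x_i|_T=0$ whenever $a_i>0$. This happens for infinitely many $i$, so $F|_T=0$. Hence $F$ maps to zero in $\D(\W(E))$, and $\lambda$ does not factor through $\D(\W(E))$.

If $\W(E)$ is $!$-able, Proposition \ref{prop:colim}, applied to the partial sums of $E$, shows that $\Psi_S$ is not essentially surjective. In any case $\Pi(E)$ is not a duality.
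\end{proof}

A complex over a field is a sum of shifted lines, so this proves Theorem \ref{thm:introB} (1). Over a ring, finiteness in degrees $\leq0$ is no longer necessary, as the next theorem shows.

\begin{theorem}\label{thm:noeth}
Take the datum $(\G_a,\widehat{\G}_a,\G_a^\sharp)$. Let $A$ be a noetherian ring of finite Krull dimension, and put $S=\AnSpec A^{\cond}$. Let $K\in\D(A)$ be connective with countably generated homology, and put $E=K\otimes_A\G_a$. Then $\Pi(E)$ is a duality if and only if
\[
\sup_{\fp\in\Spec A}\dim_{k(\fp)}\pi_0(K\otimes_Ak(\fp))<\infty.
\]
\end{theorem}

\begin{proof}
Give $K$ a cell structure with cells in degrees $\geq0$. Write it as the colimit of finite subcomplexes $K_k$, starting from $0$ and adding one cell at a time. Put $E_k=K_k\otimes_A\G_a$, $W_k=\W(E_k)$, $W=\W(E)$ and $\cC=\varinjlim\D(W_k)$. Each $\Pi(E_k)$ is a duality by Theorem \ref{thm:complexes}.

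\emph{Step 1: $\cC$ is a category of modules.} Let $\pi\colon BH\to S$ be the projection. The rank one duality identifies $\pi^*$ with the pushforward along the zero section of $\widehat{\G}_a$. The category $\D(\widehat{\G}_a)$ consists of the $t$-power torsion $A[t]$-modules in $\D(S)$. The right adjoint of this pushforward is the fibre of $t$, which is linear, colimit preserving and conservative. Hence $\D(BH)=\Mod_\Lambda(\D(S))$, where $\Lambda=\pi_*1$ has underlying module $A\oplus A[-1]$.

A cell of degree $0$ replaces $W_k$ by $W_k\times_SBH$. Any other cell replaces it by the fibre of a map to $BH$ or to some $\Omega^jH$. By Lemma \ref{lem:rankone}, $\D(W_{k+1})$ is in each case a pushout of symmetric monoidal categories. The functor $B\mapsto\Mod_B$ is fully faithful and preserves colimits \cite[\S4.8.5]{HA}. By induction we get
\[
\D(W_k)=\Mod_{B_k}(\D(S)),\qquad \cC=\Mod_B(\D(S)),\qquad B=\varinjlim B_k,
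\]
where $B_k=R\Gamma(W_k,\sO)$ is an $\mathbb{E}_\infty$-algebra in $\D(A)$. The algebra $B$ is independent of the cell structure, because the $K_k$ are compact. Its formation commutes with base change in $A$.

\emph{Step 2: the fibre dimensions are bounded if and only if $B$ is bounded below.} Over a field $\kappa$ we can split $K=\kappa^{(I)}\oplus K'$ with $K'$ $1$-connective. Then $B=\Lambda^{\otimes I}\otimes B'$, where $B'$ is connective and augmented. So $B$ is $(-c)$-connective if and only if $|I|\leq c$. Base change preserves connectivity, and this proves one direction.

Conversely, suppose that $B\otimes_Ak(\fp)$ is $(-c)$-connective for all $\fp$. The coniveau filtration of $A$ is finite, and its graded pieces are sums of the complexes $R\Gamma_\fp(A_\fp)$. These have cohomology in degrees $0,\dots,\dim A$, and each cohomology module is a union of $A_\fp$-modules of finite length. It follows that $B$ is $(-c-\dim A)$-connective.

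\emph{Step 3: if $\Pi(E)$ is a duality, then $B$ is bounded below.} Both $\cC$ and $\D(W)$ are dualizable in $\PrL_S$. By Proposition \ref{prop:colim}, the dual of $\cC\to\D(W)$ is an equivalence, so $\cC=\D(W)$.

For any affinoid $T$, the map $\bigoplus_{n\geq0}1[n]\to\prod_{n\geq0}1[n]$ in $\D(T)$ is an isomorphism, for connectivity reasons. Since $\D(W)$ is the limit of such categories, the direct sum $\bigoplus_n1[n]$ is also the product in $\D(W)$. In $\Mod_B(\D(S))$ this gives $\bigoplus_n\pi_{-n}B=\prod_n\pi_{-n}B$. Hence $\pi_{-n}B=0$ for $n\gg0$.

\emph{Step 4: if $B$ is $(-c)$-connective, then $\Pi(E)$ is a duality.} Let $e\colon S\to BH$ be the quotient map. The regular representation $e_*1=\bigoplus_nA\,\frac{y^n}{n!}$ is filtered by the degree in $y$, and each graded piece is the trivial representation $1$. Its pullback to any affinoid is therefore connective, and $e$ is affine by Lemma \ref{lem:affine} (1).

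The cells of degree $0$ give maps $W_k\to BH^{r_k}$. Let $U_k=\W(E_k/(E_k)_{\leq0})$ be the fibre, an $H^{r_k}$-torsor over $W_k$, and let $\cA_k\in\D(W_k)$ be its algebra. As in Step 3 of the proof of Theorem \ref{thm:complexes}, $U_k$ is affine over $S$. Put
\[
U=\varprojlim U_k,\qquad \cA=\varinjlim\cA_k\in\cC.
\]
Then $U$ is affine over $S$. The map $U\to W$ is a limit of base changes of powers of $e$, so it is affine, and its algebra is the image of $\cA$. Let $U^\bullet$ and $U_k^\bullet$ be the \v{C}ech nerves of $U\to W$ and $U_k\to W_k$. Each $U_k^j=U_k\times_SH^{jr_k}$ is affine over $S$. Hence
\begin{equation}\label{eq:cech}
\Mod_{\cA^{\otimes(j+1)}}(\cC)=\varinjlim_k\D(U_k^j)=\D(U^j).
\end{equation}

We claim that $\cA$ is descendable in $\cC$. It is a countable tensor product of pullbacks of $e_*1$. So $\cA/1$ has an exhaustive filtration, indexed by $\mathbb{N}$, whose graded pieces are sums of copies of $1$. Let $J=\fib(1\to\cA)$. Then $J^{\otimes n}$ has such a filtration with graded pieces sums of copies of $1[-n]$. The spectrum $\Hom_\cC(J^{\otimes n},1)$ is thus the limit of a tower whose fibres are products of copies of $B[n]$, and so it is $(n-c-1)$-connective. For $n=c+2$ the map $J^{\otimes n}\to1$ is therefore null. This proves the claim by \cite[\S3.3]{Mathew}.

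It follows that $U\to W$ is a $!$-cover, so that $W$ is $!$-able. By descendable descent \cite[Proposition 3.22]{Mathew} and \eqref{eq:cech}, we have $\cC=\Tot\D(U^\bullet)=\D(W)$. Proposition \ref{prop:colim} finishes the proof.
\end{proof}

\subsection{Application: the Hodge--Tate stack and the Simpson gerbe of a singular space}\label{ss:HT}

We now work over $C$, with $\cR=M=\G_a^{\an}$ and $N=\G_a^\dagger$. Rigid spaces are regarded as solid analytic stacks, as in \cite[\S3.2.3]{RC}.

We first recall the smooth case from \cite[\S3.4, especially Remarks 3.4.2 and 3.4.4]{RC}. Let $Y=\Spa R$ be a smooth affinoid. There is a natural $R$-linear map
\[
\fib\big(R\to R\Gamma(Y_v,\widehat{\sO})\big)\to R\Gamma(Y,\G_a^\dagger).
\]
Its source lies in cohomological degrees $\geq2$, and has $H^2=\Omega^1_R(-1)$ by Scholze's Hodge--Tate isomorphism. The inclusion of this lowest cohomology group gives a map
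\begin{equation}\label{eq:etasmooth}
\eta_R\colon\Omega^1_R(-1)\to R\Gamma(Y,\G_a^\dagger)[2],
\end{equation}
which is natural in $R$. This is the class that defines $Y^{\HT}$ and $\sS_Y$ in \cite{RC}.

For a map of affinoid $C$-algebras $R\to A$, let $L^{\an}_{A/R}$ be the analytic cotangent complex, and put $L_A=L^{\an}_{A/C}$. We use the following properties \cite[\S7.2]{GR}, \cite[\S5.2]{Guo}. The complex $L^{\an}_{A/R}$ is functorial, connective and pseudo-coherent. It satisfies the transitivity triangle and commutes with restriction to affinoid opens. It is $\Omega^1_{A/R}$ for smooth maps. For surjective maps, the natural map to it from the algebraic cotangent complex $L_{A/R}$ is an isomorphism.

\begin{lemma}\label{lem:Kan}
Let $\Sm_A$ be the category of maps of affinoid algebras $R\to A$ with $R$ smooth over $C$. Then
\[
\varinjlim_{R\in\Sm_A}\Omega_R^1\otimes_RA\xrightarrow{\ \sim\ }L_A.
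\]
\end{lemma}

\begin{proof}
The category $\Sm_A$ has finite coproducts, so it is sifted. By transitivity we must show that $\varinjlim L^{\an}_{A/R}=0$.

The full subcategory $\Sm'_A$ of surjections is sifted for the same reason, and it is cofinal. Indeed, fix $R_0\in\Sm'_A$ and $R\in\Sm_A$. On the category of objects $R'\in\Sm_A'$ under $R$, the natural maps
\[
R'\to R'\widehat\otimes R_0\leftarrow R\widehat\otimes R_0
\]
connect the identity functor to a constant functor. Our colimit is therefore
\[
\varinjlim_{\Sm'_A}L_{A/R}=L_{A/A'},
\]
where $A'$ is the colimit of the $R$ in animated rings. It remains to see that $A'=A$.

The underlying anima of $A'$ is the colimit of the sets $R$ over $\Sm_A$. For every smooth affinoid algebra $R_1$ we have $\varinjlim_{\Sm_A}\Hom(R_1,R)=\Hom(R_1,A)$, by the Yoneda lemma. Finally, every affinoid algebra $R$ is the union of the sets $\Hom(C\langle p^nt\rangle,R)$. Taking $R_1=C\langle p^nt\rangle$ and letting $n\to\infty$ gives $A'=A$.
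\end{proof}

The lemma says that $A\mapsto L_A$ is left Kan extended from smooth affinoids. Hence \eqref{eq:etasmooth} extends uniquely to a natural transformation
\[
\eta_A\colon L_A(-1)\to R\Gamma(\Spa A,\G_a^\dagger)[2].
\]
For a rigid space $X$, the modules $L_A\otimes_A\G_a^{\an}$ on the affinoid opens glue to a pseudo-coherent complex $L_X$. The maps $\eta_A$ glue to a map $\eta_X\colon L_X(-1)\to\G_a^\dagger[2]$.

\begin{definition}\label{def:HT}
Apply Construction \ref{con:gerbe} to $(L_X(-1),\eta_X)$. The \emph{Hodge--Tate stack} of $X$ is $X^{\HT}=\sY_{\eta_X}^{(1)}$, and the \emph{extended Hodge--Tate stack} is $X^{\HT,\mathrm{ext}}=\sY_{\eta_X}$. The \emph{Simpson gerbe} is $\sS_X=\sS_{\eta_X}$, a $\G_m$-gerbe over $T_X^*(-1)=\V(L_X(-1))$.
\end{definition}

\begin{remark}
For smooth $X$ these are the stacks of \cite[\S3.4]{RC}. For an affinoid $X$, Lemma \ref{lem:Kan} gives
\[
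X^{\HT}=\varprojlim_{X\to Y}\ X\times_YY^{\HT},
\]
where $Y$ runs through the smooth affinoids and the limit is taken over $X$. So the smooth case determines the definition. Like \cite{RC}, we work with the definition by the Hodge--Tate class. We neither use nor prove a comparison with the prismatic definition of \cite{Prism}.
\end{remark}

\begin{example}
Let $X$ be the hypersurface cut out by a non-zero-divisor $f$ in a smooth space $Y$. Up to Tate twists, the cotangent stack is the quotient of $T^{*}_Y|_X$ by $\G_a^{\an}$, acting by translation by multiples of $df$. The group $\W(L_X)$ is the quotient of $\G_a^\dagger$ by $T_Y^\dagger|_X$, acting through $df$. Thus $X^{\HT}\to X$ is not a gerbe at the singular points.
\end{example}

For singular $X$ the sheaf $\pi_0\iHom(L_X(-1),\G_a^\dagger[2])$ need not vanish, so the next statement requires an argument.

\begin{proposition}\label{prop:surj}
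The class $\eta_X$ is locally trivial. Equivalently, $X^{\HT}\to X$ is an epimorphism.
\end{proposition}

\begin{proof}
We may assume that $X=\Spa A$. The ring $A$ is excellent of characteristic zero. By resolution of singularities \cite{Temkin}, applied to $A_{\mathrm{red}}$, there is a regular closed subscheme $Z\subset\mathbb{P}^n_A$ which surjects onto $\Spec A$. Let $Z_j=\Spec A[t_1,\dots,t_n]/I_j$, for $0\leq j\leq n$, be its standard charts, and put
\[
Y_j=\Spa\big(A\langle t_1,\dots,t_n\rangle/I_j\big).
\]
The completed local rings of $Y_j$ at classical points are completed local rings of $Z_j$. So $Y_j$ is regular, and hence smooth over $C$.

By naturality, the pullback of $\eta_X$ to $Y_j$ factors through $\eta_{Y_j}$. The latter is a section of $B^2T_{Y_j}^\dagger(1)$, so it is locally trivial. It therefore suffices to show that $\bigsqcup Y_j\to X$ is an epimorphism of analytic stacks.

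View schemes as analytic stacks with the trivial analytic ring structure, and put $Z_X=Z\times_{\Spec A}X$. The map $\bigsqcup Z_j\to\Spec A$ is an $h$-cover of noetherian schemes. By \cite[Proposition 11.25]{BS}, the map $A\to\prod\sO(Z_j)$ is descendable. Hence $Z_X\to X$ is an epimorphism.

We finish with the usual GAGA argument, cf.\ \cite{Wang}. The $n+1$ copies of $\G_{a,\square}^n$ in the standard charts cover $\mathbb{P}^n$ over $\Z_\square$, since on each chart they induce a standard rational cover. Their preimages in $Z_X$ are the $Y_j$. Indeed, the base change of $X$ to $\G_{a,\square}^n$ is $\Spa A\langle t\rangle$, and $A[t]\to A\langle t\rangle$ is a flat map of noetherian rings. Thus $\bigsqcup Y_j\to Z_X$ is an epimorphism as well.
\end{proof}

\begin{theorem}\label{thm:HT}
Let $X$ be any rigid space over $C$. The natural pairing $\sS_X\otimes X^{\HT,\mathrm{ext}}\to B\G_m$ is a duality over $X$. It is a Cartier duality in the category of kernels of $X$ if $X$ is a local complete intersection. Moreover, the following hold.
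\begin{enumerate}
\item The stack $X^{\HT}$ is a $\W(L_X(-1))$-torsor over $X$, and there is a natural equivalence
\[
\D(X^{\HT})\cong\D(\sS_X)^{\wt=1}.
\]
It is linear over $\D(T_X^*(-1))\cong\D(\W(L_X(-1)))$, which acts on the left hand side by convolution.
\item We have $\D(\sS_X)=\prod_{n\in\Z}\D(\sS_X)^{\wt=n}$, with weight $0$ part $\D(T_X^*(-1))$. Each factor is an invertible $\D(T_X^*(-1))$-module, and
\[
\D(\sS_X)^{\wt=m}\otimes_{\D(T_X^*(-1))}\D(\sS_X)^{\wt=n}\cong\D(\sS_X)^{\wt=m+n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The complex $L_X(-1)$ is pseudo-coherent, and $\eta_X$ is locally trivial by Proposition \ref{prop:surj}. So Theorem \ref{thm:gerbes} gives the duality, together with (1) and (2).

If $X$ is a local complete intersection, then $L_X$ is perfect. In that case $T_X^*(-1)$ is $!$-able by Theorem \ref{thm:complexes}, and so is the $\G_m$-gerbe $\sS_X$ over it. We conclude by Lemma \ref{lem:formal} (2).
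\end{proof}

\begin{thebibliography}{ALBRCS26}

\bibitem[AHLB23]{AHLB} J.~Ansch\"utz, B.~Heuer and A.-C.~Le Bras, \emph{Hodge--Tate stacks and non-abelian $p$-adic Hodge theory of v-perfect complexes on rigid spaces}, arXiv:2302.12747.

\bibitem[ALBRCS26]{Prism} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[AM25]{AM} D.~Arinkin and J.~Mundinger, \emph{Cartier duality via Mittag-Leffler modules}, arXiv:2512.13856.

\bibitem[Ari08]{Arinkin} D.~Arinkin, Appendix to R.~Donagi and T.~Pantev, \emph{Torus fibrations, gerbes, and duality}, Mem. Amer. Math. Soc. 193 (2008).

\bibitem[Avr99]{Avramov} L.~Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999).

\bibitem[Bha26]{Bhatt} B.~Bhatt, \emph{Non-abelian $p$-adic Hodge theory and stacks}, arXiv:2611.13877.

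\bibitem[BL22]{BL} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BS17]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[Gai15]{Gaitsgory} D.~Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, Contemp. Math. 643 (2015).

\bibitem[GR03]{GR} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Guo21]{Guo} H.~Guo, \emph{Crystalline cohomology of rigid analytic spaces}, arXiv:2112.14304.

\bibitem[HM24]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Kip26]{Kipp} N.~Kipp, \emph{A six-functor formalism for syntomic cohomology}, arXiv:2608.15744.

\bibitem[Lau96]{Laumon} G.~Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

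\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat16]{Mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[RC25]{RC} J.~E.~Rodr\'iguez Camargo, \emph{Cartier duality for gerbes of vector bundles}, arXiv:2512.24967.

\bibitem[RC26]{Solid} J.~E.~Rodr\'iguez Camargo, \emph{Notes on solid geometry}, arXiv:2603.03012.

\bibitem[Sch26]{Gestalten} P.~Scholze, \emph{Geometry and higher category theory}, lecture notes on joint work with G.~Stefanich, 2025--26.

\bibitem[Ste25]{Stefanich} G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks}, arXiv:2509.14231.

\bibitem[Tem08]{Temkin} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. 219 (2008).

\bibitem[Wan26]{Wang} Q.~Wang, \emph{The relative GAGA theorem and an application to the analytic mapping stacks}, arXiv:2601.12299.

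\end{thebibliography}

\end{document}
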